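\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathbb T}
\newcommand{\Ha}{\mathsf H_{\bm a}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label={\rm(\roman*)}}

\begin{document}

\title[Polishable subgroups and analytic $P$-ideals]{Which Polishable subgroups are characterized by analytic $P$-ideals?}
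\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54H11, 03E15; Secondary: 22C05, 40A35, 43A40}
\keywords{characterized subgroups; analytic $P$-ideals; Polishable subgroups; generalized density ideals; lacunary series}

\begin{abstract}
Leonetti proved that an ideal $\I$ on $\omega$ is an analytic $P$-ideal exactly when all $\I$-characterized subgroups of the circle are Polishable. We determine which Polishable subgroups arise in this way, in every compact metrizable abelian group, by a criterion which mentions neither ideals nor characters. One analytic $P$-ideal characterizes all of them. For $F_\sigma$ subgroups, and for generalized density ideals, we obtain simple criteria in terms of lacunary series.

The known necessary conditions are not sufficient. The group of all $x\in\T$ such that $(n!x)$ converges is $F_{\sigma\delta}$-complete, Polishable, locally quasi-convex, and uniformly free from small subgroups, but no analytic $P$-ideal characterizes it. This answers a question of Leonetti. We also find all analytic $P$-ideals for which, in every compact metrizable abelian group, each characterized subgroup is either locally compact or $F_{\sigma\delta}$-complete.
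\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a compact metrizable abelian group. The main example is the circle $\T:=\mathbb R/\mathbb Z$, where $\|x\|$ denotes the distance from $x$ to $0$. We write $\widehat G$ for the group of continuous homomorphisms $G\to\T$, so that $\widehat\T=\mathbb Z$.

An ideal on $\omega$ is a family of sets which is closed under subsets and finite unions, contains the family $\Fin$ of finite sets, and does not contain $\omega$. It is a $P$-ideal if any countably many of its members are contained, modulo finite sets, in a single member. It is tall if every infinite set has an infinite subset in the ideal. A lower semicontinuous submeasure (lscsm) is a monotone subadditive map $\varphi:\mathcal P(\omega)\to[0,\infty]$ which is finite on finite sets and satisfies $\varphi(\emptyset)=0$ and $\varphi(A)=\sup_n\varphi(A\cap n)$. By Solecki's theorem \cite{Sol}, the analytic $P$-ideals are exactly the ideals of the form
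$$
\Exh(\varphi):=\{A\subseteq\omega:\lim\nolimits_n\varphi(A\setminus n)=0\}.
$$
If $\varphi=\sup_k\varphi_k$ for lscsms $\varphi_k$ with finite pairwise disjoint supports, then $\Exh(\varphi)$ is called a generalized density ideal.

\begin{definition}
Given an ideal $\I$ and a sequence $\bm a=(a_n:n\in\omega)$ in $\widehat G$, set
$$
\Ha(\I):=\{x\in G:\{n:\|a_nx\|\ge\eps\}\in\I\text{ for all }\eps>0\}.
$$
Subgroups of this form are called \emph{$\I$-characterized}, or just \emph{characterized} if $\I=\Fin$.
\end{definition}

A subgroup $H$ of $G$ is \emph{Polishable} if it carries a finer Polish group topology. This topology is unique and has the same Borel sets as the inherited one. A \emph{norm} on an abelian group is the distance from $0$ in a translation-invariant metric. We fix a norm $|\cdot|$ inducing the topology of $G$, and put $B(\eta):=\{x\in G:|x|<\eta\}$. A norm on a Polishable subgroup is \emph{compatible} if it induces the Polish topology; it is then complete. Density, convergence, and local compactness ``in $H$'' refer to the Polish topology. Closures, Borel classes, and infinite sums are taken in $G$, unless stated otherwise.

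\subsection{Literature}
B\'ir\'o, Deshouillers and S\'os \cite{BDS} showed that countable subgroups of $\T$ are characterized, and this was extended to every $G$ in \cite{BSW,DK}. Characterized subgroups are Polishable, with a locally quasi-convex Polish topology \cite{Biro,Gab}. At the other extreme, there is no restriction on the subgroup if the ideal is arbitrary \cite{BSW,FKLT}. The ideal attached in \cite{FKLT} to an infinite subgroup of $\T$ and the sequence $a_n=n$ is, however, never a $P$-ideal.

The closest earlier work is Leonetti's paper \cite{Leo}. Its main theorem \cite[Theorem 2.11]{Leo} states that $\I$ is an analytic $P$-ideal if and only if all $\I$-characterized subgroups of $\T$ are Polishable. These subgroups are also $F_{\sigma\delta}$. Moreover, for generalized density ideals, the proper ones are countable or $F_{\sigma\delta}$-complete \cite[Theorem 2.19]{Leo}, while this fails for a summable ideal \cite[Theorem 2.20]{Leo}. As far as the subgroup is concerned, all these results give necessary conditions only.

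\subsection{Objectives and Plan}
Our aim is to find conditions which are both necessary and sufficient. We prove the following.
\begin{enumerate}
\item[(a)] A subgroup is characterized by some analytic $P$-ideal if and only if it is Polishable and has a patching property. A single ideal then suffices (Theorem \ref{thm:main}).
\item[(b)] For $F_\sigma$ subgroups, the patching property amounts to the unconditionality of lacunary series (Theorem \ref{thm:Fsigma}). This fails for $F_{\sigma\delta}$ subgroups (Proposition \ref{prop:solidnot}).
\item[(c)] A subgroup is characterized by some generalized density ideal if and only if it is $F_{\sigma\delta}$, Polishable, and contains the sums of its lacunary null sequences (Theorem \ref{thm:flat}).
\item[(d)] There are $F_\sigma$ Polishable subgroups of $\T$ which no analytic $P$-ideal characterizes, and \cite[Question 6.5]{Leo} has a negative answer (Theorem \ref{thm:examples}).
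\item[(e)] An ideal $\I$ is an analytic $P$-ideal as soon as the one subgroup $\mathsf H_{(n!)}(\I)$ is Polishable (Theorem \ref{thm:test}).
\item[(f)] We find the analytic $P$-ideals for which the analogue of Leonetti's dichotomy holds in every $G$ (Theorem \ref{thm:dichotomy}). For the circle alone we prove that our condition is sufficient, and leave its necessity open.
\end{enumerate}
The results are stated in Sections \ref{sec:main} and \ref{sec:examples}, and proved in Sections \ref{sec:proofs} and \ref{sec:proofsex}. Section \ref{sec:open} lists what remains open.

\section{Main results}\label{sec:main}

\subsection{Subgroups characterized by analytic $P$-ideals}
As usual, $\liminf_kS_k$ is the set of points lying in all but finitely many $S_k$. For a sequence $\bm x=(x_j)$, let $\FS(\bm x)$ be the set of sums $\sum_{j\in F}x_j$ with $F$ finite, possibly empty.

\begin{definition}
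Let $H$ be a Polishable subgroup of $G$. A \emph{scale} for $H$ is a sequence $(O_k)$ of open subsets of $G$ such that $\liminf_kO_k$ contains a dense subgroup of $H$. We say that $H$ has the \emph{patching property} if there are a scale $(O_k)$ and a compatible norm $p$ such that
$$
\liminf_{k\to\infty}\,(\FS(\bm x)+O_k)\subseteq H
\qquad\text{for all }\bm x\in H^\omega\text{ with }\sum\nolimits_jp(x_j)\le1.
$$
\end{definition}

To have a picture in mind, let $O_k$ consist of the points of $(\mathbb Z/2\mathbb Z)^\omega$ which vanish on the $k$th of a sequence of overlapping intervals. The requirement is then that a point belongs to $H$ if, on each interval, it agrees with some sum of the $x_j$.

Hru\v s\'ak and Meza-Alc\'antara \cite{HM} proved that there is an analytic $P$-ideal $\mathcal U$ such that every analytic $P$-ideal is isomorphic to the restriction of $\mathcal U$ to some set. We fix such a $\mathcal U$.

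\begin{theorem}\label{thm:main}
For a subgroup $H$ of $G$, the following are equivalent\textup:
\begin{enumerate}
\item $H$ is $\I$-characterized for some analytic $P$-ideal $\I$\textup;
\item $H$ is $\mathcal U$-characterized\textup;
\item $H$ is Polishable and has the patching property.
\end{enumerate}
\end{theorem}

\subsection{Lacunary series}
In two important cases there are simpler criteria.

\begin{definition}
A \emph{rule} on a subgroup $H$ is a map $\sigma$ which assigns to each $s\in H^n$, $n\in\omega$, a number $\sigma(s)\in(0,2^{-n}]$. A finite or infinite sequence $(x_n)$ in $H$ is \emph{$\sigma$-lacunary} if $|x_n|<\sigma(x_0,\ldots,x_{n-1})$ for all $n$.
\begin{enumerate}
\item $H$ is \emph{solid} if there is a rule $\sigma$ such that, whenever $(x_n)$ is $\sigma$-lacunary and $\sum_nx_n\in H$, we have $\sum_{n\in A}x_n\in H$ for all $A\subseteq\omega$.
\item A Polishable $H$ is \emph{flat} if there is a rule $\sigma$ such that, whenever $(x_n)$ is $\sigma$-lacunary and $x_n\to0$ in $H$, we have $\sum_nx_n\in H$.
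\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:Fsigma}
Every subgroup of $G$ characterized by an analytic $P$-ideal is solid. An $F_\sigma$ subgroup of $G$ is characterized by some analytic $P$-ideal if and only if it is Polishable and solid.
\end{theorem}

\begin{theorem}\label{thm:flat}
There is a generalized density ideal $\mathcal D$ such that, for every $G$ and every subgroup $H$ of $G$, the following are equivalent\textup:
\begin{enumerate}
\item $H$ is $\I$-characterized for some generalized density ideal $\I$\textup;
\item $H$ is $\mathcal D$-characterized\textup;
\item $H$ is $F_{\sigma\delta}$, Polishable, and flat.
\end{enumerate}
\end{theorem}

Both notions are modeled on Banach space theory. Theorem \ref{thm:Fsigma} is a counterpart of the theorem of Johnson and Zheng \cite{JZ} that separable reflexive spaces with the unconditional tree property embed into spaces with an unconditional basis. Theorem \ref{thm:flat} is a counterpart of the description of the subspaces of $c_0$ by Godefroy, Kalton and Lancien \cite{GKL}. See also \cite{KL} for a description of the generalized density ideals themselves.

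\subsection{A single test sequence}
The quantifier over all sequences in \cite[Theorem 2.11]{Leo} can be dropped, and the circle can be replaced by any infinite $G$.

\begin{theorem}\label{thm:test}
If $G$ is infinite, there is $\bm a\in\widehat G^\omega$ such that an ideal $\I$ is an analytic $P$-ideal if and only if $\Ha(\I)$ is Polishable. For $G=\T$ one can take $a_n=n!$.
\end{theorem}

\subsection{Topological dichotomies}
A \emph{block ideal} of $\I$ is an ideal of the form $\{A\subseteq\omega:\bigcup_{n\in A}F_n\in\I\}$, where the sets $F_n$ are nonempty, finite, and pairwise disjoint. An $F_{\sigma\delta}$ set is \emph{$F_{\sigma\delta}$-complete} if every $F_{\sigma\delta}$ subset of a zero-dimensional Polish space is a continuous preimage of it. Standard examples are $\{\alpha\in\omega^\omega:\alpha(n)\to\infty\}$ and the ideal $\emptyset\otimes\Fin$ of subsets of $\omega^2$ with finite vertical sections, see \cite[Section 23.A]{Kec}.

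\begin{theorem}\label{thm:dichotomy}
For an analytic $P$-ideal $\I$, the following are equivalent\textup:
\begin{enumerate}
\item $\I$ has no tall $F_\sigma$ block ideal\textup;
\item for every $G$, each $\I$-characterized subgroup of $G$ is either locally compact in its Polish topology or $F_{\sigma\delta}$-complete\textup;
\item the same holds for $G=(\mathbb Z/2\mathbb Z)^\omega$.
\end{enumerate}
\end{theorem}

An ideal $\Exh(\varphi)$ is \emph{density-like} if for each $\eps>0$ there is $\delta>0$ such that every sequence of disjoint finite sets of submeasure $<\delta$ has a subsequence whose union has submeasure $<\eps$. This class properly contains the generalized density ideals \cite{KL}. Hence the next result strictly extends \cite[Theorem 2.19]{Leo}.

\begin{corollary}\label{cor:circle}
Let $\I$ be an analytic $P$-ideal with no tall $F_\sigma$ block ideal, for instance a density-like ideal. Then each proper $\I$-characterized subgroup of $\T$ is countable or $F_{\sigma\delta}$-complete.
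\end{corollary}

\section{Examples and Applications}\label{sec:examples}

\subsection{Examples: Factorials}
Let $U$ be a neighborhood of $0$ in an abelian topological group, and put $U_m:=\{x:x,2x,\ldots,mx\in U\}$. The group is \emph{uniformly free from small subgroups} (UFSS) if the sets $U_m$ form a base at $0$ for some $U$. It is \emph{locally quasi-convex} if it has a base at $0$ of sets $\{x:\|\chi x\|\le1/4\text{ for all }\chi\in S\}$, where $S$ is a set of continuous characters.

For $z\in\T^\omega$, consider the quadratic variation used in the definition of the James space,
$$
v(z):=\sup_{n_0<\cdots<n_r}\Big(\sum_{i<r}\|z_{n_{i+1}}-z_{n_i}\|^2\Big)^{1/2},
$$
and define
$$
J:=\{x\in\T:v((n!x)_n)<\infty\},\qquad C:=\{x\in\T:(n!x)_n\text{ converges}\}.
$$

\begin{theorem}\label{thm:examples}
We have $J\subseteq C$, and the following hold\textup:
\begin{enumerate}
\item $J$ is an $F_\sigma$ Polishable subgroup\textup;
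\item $C$ is an $F_{\sigma\delta}$-complete Polishable subgroup, and its Polish topology is locally quasi-convex and UFSS\textup;
\item no subgroup $H$ with $J\subseteq H\subseteq C$ is characterized by an analytic $P$-ideal.
\end{enumerate}
\end{theorem}

In \cite[Question 6.5]{Leo} it is asked whether the properties in (ii) force a subgroup of $\T$ to be characterized. Thus the answer is negative, even if all analytic $P$-ideals are allowed.

\subsection{Examples: Solid subgroups}
The hypothesis $F_\sigma$ in Theorem \ref{thm:Fsigma} cannot be relaxed to $F_{\sigma\delta}$. This is why Theorem \ref{thm:main} needs the patching property.

\begin{proposition}\label{prop:solidnot}
There is a solid $F_{\sigma\delta}$ Polishable subgroup of $\T^\omega$ which is not characterized by any analytic $P$-ideal.
\end{proposition}

\section{Proofs of Results from Section \ref{sec:main}}\label{sec:proofs}

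Let $\I=\Exh(\varphi)$. As in \cite{Leo}, for $u:\omega\to[0,\infty]$ put
$$
p_\varphi(u):=\inf\{\eps>0:\varphi(\{n:u(n)>\eps\})\le\eps\}.
$$
This functional is monotone, subadditive, bounded by $\sup u$, and lower semicontinuous under pointwise convergence. Hence it is countably subadditive. Call $u$ \emph{$\I$-null} if $\{u>\eps\}\in\I$ for all $\eps>0$, or equivalently if $p_\varphi(u\one_{[m,\infty)})\to0$. Countable subadditivity gives:
\begin{equation}\label{eq:null}
\text{if each $u_j$ is $\I$-null and $\textstyle\sum_jp_\varphi(u_j)<\infty$, then $\textstyle\sum_ju_j$ is $\I$-null.}
\end{equation}
We apply these notions to $z\in\T^\omega$ through $\|z\|:=(\|z_n\|)_n$, and write $\bm ax:=(a_nx)_n$. Then $\Ha(\I)$ is Polishable, with compatible norm
\begin{equation}\label{eq:norm}
|x|+p_\varphi(\bm ax),
\end{equation}
see \cite[Theorem 2.11 and Proposition 4.1]{Leo}. This holds for any $G$: completeness follows from lower semicontinuity, and separability from the density of the finitely supported sequences among the $\I$-null ones. Also, $\Ha(\I)=\bigcap_j\bigcup_m\{x:p_\varphi(\one_{[m,\infty)}\bm ax)\le2^{-j}\}$ is $F_{\sigma\delta}$.

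An \emph{exhaustion} of a Polishable subgroup $H$ is an increasing sequence $(Q_k)$ of finite sets whose union is a dense subgroup of $H$. We need four lemmas, the first of which is a gliding hump argument.

\begin{lemma}\label{lem:hump}
Let $\I=\Exh(\varphi)$ and $H=\Ha(\I)$, and let $M\subseteq\omega$ be infinite. There is a rule $\sigma$ on $H$ with the following property. For every $\sigma$-lacunary $(x_n)$ there are $0=t_0<t_1<\cdots$ in $M\cup\{0\}$ such that the sequences $z_n:=\one_{[t_n,t_{n+1})}\bm ax_n$ satisfy $p_\varphi(\bm ax_n-z_n)\le2^{-n}$ and, for all $A\subseteq\omega$,
$$
\sum_{n\in A}x_n\in H\quad\Longleftrightarrow\quad\sum_{n\in A}z_n\text{ is $\I$-null}.
$$
\end{lemma}

\begin{proof}
Given $x_0,\ldots,x_n\in H$, let $t_{n+1}>t_n$ be the least element of $M$ such that $p_\varphi(\one_{[t_{n+1},\infty)}\bm ax_n)\le2^{-n-1}$. Take $\sigma(x_0,\ldots,x_{n-1})$ so small that every $x$ of smaller norm satisfies $\|a_ix\|\le2^{-n-1}$ for all $i<t_n$. This gives the estimate. The equivalence follows from \eqref{eq:null}, applied to the sequences $\|\bm ax_n-z_n\|$.
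\end{proof}

The next two lemmas are known, and we include short proofs. The first is a form of Kalton's Orlicz--Pettis theorem \cite{Kal}. The second goes back to Farah and Solecki \cite{FS}.

\begin{lemma}\label{lem:OP}
Let $H$ be Polishable, with compatible norm $p$. Suppose that $\sum_n|x_n|<\infty$ and that $\sum_{n\in A}x_n\in H$ for all $A\subseteq\omega$. Then all these subseries converge in $H$, and $\sup_{A\subseteq[m,\infty)}p(\sum_{n\in A}x_n)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The map $f(A):=\sum_{n\in A}x_n$ is Borel from $2^\omega$ to $(H,p)$. Given $\eps>0$, some set $S=\{A:p(f(A)-h)<\eps\}$ is therefore comeager in a basic open set. For all large $n$, the homeomorphism $A\mapsto A\triangle\{n\}$ preserves this open set, so $S$ contains a pair $A$, $A\triangle\{n\}$. Hence $p(x_n)<2\eps$. Thus $p(x_n)\to0$. The same argument applies to the sums over any sequence of successive finite sets. So the supremum over finite $A\subseteq[m,\infty)$ tends to $0$, and the rest follows from completeness.
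\end{proof}

\begin{lemma}\label{lem:lsc}
An $F_{\sigma\delta}$ Polishable subgroup $H$ has a compatible norm $p\ge|\cdot|$ which is lower semicontinuous in the topology inherited from $G$.
\end{lemma}

\begin{proof}
Take a compatible norm $p_0\ge|\cdot|$. For $x\in G$, let $p(x)\in[0,\infty]$ be the infimum of all $\delta$ such that $x\in\overline{\{p_0<\delta\}}$. Then $p$ is symmetric, subadditive, and lower semicontinuous, with $p\ge|\cdot|$, and $p\le p_0$ on $H$. By the open mapping theorem, it suffices to show that $(H,p)$ is complete. A $p$-Cauchy sequence $(h_n)$ converges in $G$ to some $x$, and $p(x-h_n)\to0$. In particular, $\pm x\in H+\overline V$ for each neighborhood $V$ of $0$ in $H$. We must show that $x\in H$.

Call a set \emph{thick} if it contains $\overline W$ for some nonempty $p_0$-open $W\subseteq H$. Given such a $W$, choose $w$ and an open neighborhood $V$ of $0$ with $w+V-V\subseteq W$, and $h\in H$ with $x\in h+\overline V$. Then $\overline{w+h+V}\subseteq\overline W+x$. So translation by $x$, and likewise by $-x$, preserves thickness. Write $H=\bigcap_nS_n$ with $S_n$ of class $F_\sigma$. By the Baire category theorem in $H$, each thick set has a closed thick subset contained in $S_n$. Hence we can find decreasing closed thick sets $K_n$ with $K_n\subseteq S_n$ and $K_n+x\subseteq S_n$. For $y\in\bigcap_nK_n$ we get $y,y+x\in H$, so $x\in H$.
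\end{proof}

The fourth lemma is a quantitative Kronecker theorem. It is proved with products of Fej\'er kernels, following the method of Bohr and Jessen \cite{BJ}. What matters for us is that the bound $L_i$ does not depend on the number of points.

\begin{lemma}\label{lem:fejer}
Let $x_1,\ldots,x_r,y\in G$. Let $L_i\ge1$ be integers and $\eps_i>0$ reals such that $\sum_i(L_i\eps_i^2)^{-1}\le1$. Suppose that $y\ne\sum_in_ix_i$ for all integers $n_i$ with $|n_i|<L_i$. Then there is $\chi\in\widehat G$ such that $\|\chi x_i\|<\eps_i$ for all $i$, and $\|\chi y\|>1/6$.
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq\T^{r+1}$ be the closure of the group $\{(\chi x_1,\ldots,\chi x_r,\chi y):\chi\in\widehat G\}$. Denote its points by $(t_1,\ldots,t_r,s)$ and its Haar probability measure by $\lambda$. Since $\widehat G$ separates points, the integral of $\exp(2\pi\mathrm i(\sum_in_it_i+ms))$ is $1$ if $\sum_in_ix_i+my=0$, and $0$ otherwise. The Fej\'er kernel $K_L(t):=\sum_{|n|<L}(1-|n|/L)\exp(2\pi\mathrm int)$ satisfies $0\le K_L(t)\le(4L\|t\|^2)^{-1}$.

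Put $w:=\prod_iK_{L_i}(t_i)$, and let $w_i$ be this product without its $i$th factor. All coefficients are nonnegative, and the constant term of $K_L$ is $1$. Hence $1\le\int w_i\,d\lambda\le\int w\,d\lambda$. The probability measure $\mu$ proportional to $w\lambda$ thus satisfies
$$
\mu(\|t_i\|\ge\eps_i\text{ for some }i)\le\sum\nolimits_i(4L_i\eps_i^2)^{-1}\le1/4.
$$
The hypothesis on $y$ gives $\int\cos(2\pi s)\,d\mu=0$. As $\cos(2\pi s)\ge1/2$ for $\|s\|\le1/6$, it follows that $\mu(\|s\|>1/6)\ge1/3$. So the open subset of $\Lambda$ on which $\|s\|>1/6$ and all $\|t_i\|<\eps_i$ is nonempty, and it contains a point coming from some $\chi$.
\end{proof}

We now give the main construction. The selection of finite sets of characters by compactness is in the spirit of \cite{BDS}.

\begin{proposition}\label{prop:construction}
Let $H$ be Polishable, with a compatible norm $p$ and a scale $(O_k)$. There are a partition of $\omega$ into nonempty finite sets $\Omega_k$, a sequence $\bm a\in\widehat G^\omega$, and a lscsm $\varphi$ such that the possibly improper ideals
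$$
\I:=\Exh(\varphi)\quad\subseteq\quad\I':=\{A:\lim\nolimits_k\varphi(A\cap\Omega_k)=0\}
$$
have the following properties\textup:
\begin{enumerate}
\item $H\subseteq\Ha(\I)$\textup;
\item if $y\in\Ha(\I)$, then $y\in\liminf_k(\FS(\bm x)+O_k)$ for some $\bm x\in H^\omega$ with $\sum_jp(x_j)\le1$\textup;
\item if $y\in\Ha(\I')$, then $y\in\liminf_k(v_k+O_k)$ for some sequence $v_k\to0$ in $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\{d_l:l\in\omega\}$ be a dense subgroup of $H$ contained in $\liminf_kO_k$. Each finite set $P_m:=\{\sum_{l<m}n_ld_l:|n_l|<2m^3\}$ is contained in $O_k$ for all large $k$. After replacing finitely many $O_k$ by $G$, we can pick positive integers $m_k\to\infty$ with $P_{m_k}\subseteq O_k$ for all $k$.

\begin{claim}\label{claim:Ek}
For each $k$ there is a nonempty finite $E_k\subseteq\widehat G$ such that:
\begin{enumerate}
\item[(a)] $\|\chi d_l\|<1/m_k$ for all $\chi\in E_k$ and $l<m_k$;
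\item[(b)] if $r\ge0$, the positive integers $N_1,\ldots,N_r\le k$ satisfy $\sum_i1/N_i\le1/2$, and the points $x_1,\ldots,x_r,y\in G$ satisfy
\begin{equation}\label{eq:far}
y\notin\Big\{\sum\nolimits_in_ix_i:|n_i|<N_i^3\Big\}+O_k,
\end{equation}
then some $\chi\in E_k$ has $\|\chi y\|>1/6$ and $\|\chi x_i\|<1/N_i$ for all $i$.
\end{enumerate}
\end{claim}

\begin{proof}
There are finitely many possible tuples $(N_1,\ldots,N_r)$. For each of them, \eqref{eq:far} defines a compact subset of $G^{r+1}$. At a point of this set, apply Lemma \ref{lem:fejer} to the points $x_i$, with parameters $(L,\eps)=(N_i^3,1/N_i)$, together with the points $d_l$ for $l<m_k$, with parameters $(2m_k^3,1/m_k)$. This is allowed because $P_{m_k}\subseteq O_k$. We get a character which satisfies (a) and the inequalities in (b). These inequalities persist in a neighborhood of the point, so finitely many characters suffice. Add the zero character.
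\end{proof}

Put $\Omega_k:=\{k\}\times E_k$ and $a_{(k,\chi)}:=\chi$, and identify $\bigcup_k\Omega_k$ with $\omega$. To each pair $(x,N)$ with $x\in H$ and $N\ge1$ an integer, we attach a set and a cost:
$$
A(x,N):=\{(k,\chi):k\ge N,\ \chi\in E_k,\ \|\chi x\|\ge1/N\},\qquad c(x,N):=\frac1N+N^3p(x).
$$
For finite $F$, let $\varphi(F)$ be the infimum of the total costs of the finite families of pairs whose sets cover $F$, truncated at $1$; put $\varphi(F):=1$ if there is no cover. Taking suprema over finite subsets extends $\varphi$ to a lscsm, and $\varphi(A(x,N))\le c(x,N)$.

(i) Let $x\in H$, $\eps>0$, and $N>2/\eps$. Choose $l$ with $p(x-d_l)<N^{-4}$. By (a), the set $\{(k,\chi):\|\chi x\|\ge\eps\}$ is contained, modulo a finite set, in $A(x-d_l,N)$, which has submeasure at most $2/N$. As $N$ is arbitrarily large, this set belongs to $\I$.

For the other two items, put $Y:=\{(k,\chi):\|\chi y\|>1/6\}$. Suppose that $Y\cap\Omega_k$ is covered by the sets of finitely many pairs $(x_i,N_i)$ of total cost at most $1/2$. Then
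\begin{equation}\label{eq:near}
y\in\Big\{\sum\nolimits_in_ix_i:|n_i|<N_i^3\Big\}+O_k.
\end{equation}
Indeed, the sets with $N_i>k$ miss $\Omega_k$. If \eqref{eq:near} failed, then (b), applied to the remaining pairs, would give an uncovered point of $Y\cap\Omega_k$.

(ii) Here $Y\in\I$. So there are $k_0<k_1<\cdots$ such that the finite set $Y\cap\bigcup_{k_j\le k<k_{j+1}}\Omega_k$ has a cover of cost less than $2^{-j-2}$. For each pair $(x,N)$ in each of these covers, list $N^3$ copies of $x$ and $N^3$ copies of $-x$. Padding with zeros if necessary, we get a sequence $\bm x$ whose norms add up to at most $1$. By \eqref{eq:near}, $y\in\FS(\bm x)+O_k$ for all $k\ge k_0$.

(iii) Here $Y\in\I'$. So, for large $k$, the set $Y\cap\Omega_k$ has a cover of cost $c_k$, where $c_k\to0$. By \eqref{eq:near}, $y\in v_k+O_k$ for some $v_k\in H$ with $p(v_k)\le c_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
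For (i)$\implies$(ii), copy $\bm a$ onto a set on which $\mathcal U$ is isomorphic to $\I$, and use the zero character elsewhere. The converse is trivial.

(iii)$\implies$(i). Items (i) and (ii) of Proposition \ref{prop:construction} give $H=\Ha(\Exh(\varphi))$. If this ideal is improper, then $H=G$, which is characterized by the zero sequence with respect to any ideal.

(i)$\implies$(iii). Let $H=\Ha(\I)$ with $\I=\Exh(\varphi)$, let $p$ be the norm \eqref{eq:norm}, and let $(Q_k)$ be an exhaustion. Choose $t_0<t_1<\cdots$ with $\sum_{d\in Q_k}p_\varphi(\one_{[t_k,\infty)}\bm ad)\le2^{-k}$, and set
$$
O_k:=Q_k+\{e\in G:\|a_ne\|<2^{-k}\text{ for all }n<t_{k+1}\}.
$$
This is a scale. The sequences $w_k:=\one_{[t_k,t_{k+1})}(2^{-k}+\sum_{d\in Q_k}\|\bm ad\|)$ are finitely supported, and $p_\varphi(w_k)\le2^{1-k}$. Suppose that $\sum_jp(x_j)\le1$ and that $y\in\FS(\bm x)+O_k$ for all $k\ge k_0$. Then
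$$
\|\bm ay\|\le\sum\nolimits_j\|\bm ax_j\|+\sum\nolimits_kw_k\quad\text{on }[t_{k_0},\infty).
$$
The right-hand side is $\I$-null by \eqref{eq:null}, so $y\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fsigma}]
The first assertion follows from Lemma \ref{lem:hump}, since the $z_n$ have disjoint supports.

Conversely, let $H$ be $F_\sigma$, Polishable, and solid with rule $\sigma$. We verify the patching property. Fix an exhaustion $(Q_k)$ and a norm $p$ as in Lemma \ref{lem:lsc}. By the Baire category theorem, some $p$-ball around $0$ lies in a subset of $H$ which is compact in $G$. By lower semicontinuity, there is then $\delta_*>0$ such that $\{x\in H:p(x)\le\delta\}$ is compact in $G$ for all $\delta\le\delta_*$.

\begin{claim}\label{claim:uniform}
For each $j$ there are $\gamma_j>0$ and a rule $\sigma_j$ with the following property. If $(u_n)$ is $\sigma_j$-lacunary, $\sum_nu_n\in H$, and $p(\sum_nu_n)\le\gamma_j$, then each $\sum_{n\in A}u_n$ lies in $H$ and has $p$-norm at most $2^{-j}$.
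\end{claim}

\begin{proof}
For a finite $\sigma$-lacunary sequence $s$, consider the rule $s'\mapsto\sigma(s^\frown s')$. If a sequence is lacunary for this rule and has its sum in $H$, then all its subseries converge in $H$, by solidity and Lemma \ref{lem:OP}. Suppose that the claim fails for all these rules. Truncating the counterexamples, we can extend any finite $\sigma$-lacunary sequence by a finite block whose sum has arbitrarily small $p$-norm, while one of its subsums has $p$-norm greater than $2^{-j}$. Concatenate such blocks, the sum of the $m$th having $p$-norm at most $2^{-m}$. The resulting $\sigma$-lacunary sequence has its sum in $H$, hence all its subsums too. This contradicts Lemma \ref{lem:OP}.
\end{proof}

Put $\eta_{-1}:=1$. We construct numbers $\delta_k,\eta_k>0$ and finite sets $T_k$ by recursion. At stage $k$, choose $0<\delta_k<\min\{\delta_*,\gamma_k,\sigma_k(\emptyset),\eta_{k-1}/2\}$, and set
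$$
V_k:=\{x\in H:p(x)\le\delta_k\},\qquad X_k:=V_0\times\cdots\times V_k.
$$
For $\bm s=(s_0,\ldots,s_k)\in X_k$, let $R(\bm s)$ be the finite set consisting of $0$, the coordinates of $\bm s$, and the coordinates of the members of $T_0,\ldots,T_{k-1}$. Choose $0<\rho(\bm s)\le\eta_{k-1}/2$ so that:
\begin{enumerate}
\item[(a)] $2\rho(\bm s)\le\sigma_j(u)$ for all $j\le k$ and all sequences $u$ of length at most $k+1$ in $R(\bm s)-R(\bm s)$;
\item[(b)] $|w|\ge(2k+6)\rho(\bm s)$ for every nonzero $w\in Q_{k+1}-Q_k+\{\sum_{j\le k}n_js_j:|n_j|\le1\}$.
\end{enumerate}
By compactness, there is a finite $T_k\subseteq X_k$ such that each $(x_0,\ldots,x_k)\in X_k$ satisfies $\max_j|x_j-s_j|<\rho(\bm s)$ for some $\bm s\in T_k$. Put $\eta_k:=\min_{\bm s\in T_k}\rho(\bm s)$. This ends the recursion, and $O_k:=Q_k+B(\eta_k)$ is a scale.

\begin{claim}\label{claim:patch}
If $x_j\in V_j$ for all $j$, then $\liminf_k(\FS(\bm x)+O_k)\subseteq H$.
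\end{claim}

\begin{proof}
For each $k$ pick $\bm s_k=(s_{j,k})_{j\le k}\in T_k$ with $|x_j-s_{j,k}|<\rho_k:=\rho(\bm s_k)$ for all $j\le k$. Then $2\rho_{k+1}\le\eta_k\le\rho_k$ and $\sum_{j>k}|x_j|\le\eta_k$. Define $u_{j,j}:=s_{j,j}$, and $u_{j,k+1}:=s_{j,k+1}-s_{j,k}$ for $k\ge j$. We have $|u_{j,k+1}|<2\rho_k$ whenever $j\le k+1$. By (a) and the choice of $\delta_j$, the sequence $(u_{j,k})_{k\ge j}$ is $\sigma_j$-lacunary, and its sum is $x_j$.

Suppose that $y\in\FS(\bm x)+O_k$ for all $k\ge k_0$. Thus $|y-d_k-\sum_j\theta_{j,k}x_j|<\eta_k$ for some $d_k\in Q_k$ and $\theta_{j,k}\in\{0,1\}$. It follows that
$$
\Big|y-d_l-\sum_{j\le k}\theta_{j,l}s_{j,k}\Big|<(k+3)\rho_k\qquad\text{for }l\in\{k,k+1\}.
$$
By (b), these two approximations of $y$ are equal. Call their common value $y_k$. Then $y_k\in H$, $y_k\to y$ in $G$, and $y_{k+1}-y_k=\sum_{j\le k+1}\theta_{j,k+1}u_{j,k+1}$. The resulting double series converges absolutely in $G$, so
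$$
y=y_{k_0}+\sum_{j\in\omega}h_j,\qquad\text{where}\quad h_j:=\sum_{k\ge\max\{j,k_0+1\}}\theta_{j,k}u_{j,k}.
$$
By Claim \ref{claim:uniform}, $h_j\in H$ and $p(h_j)\le2^{-j}$. Therefore $y\in H$.
\end{proof}

Finally, $p'(x):=\sup_j(j+1)^{-1}\min\{2,p(x)/\delta_j\}$ is a compatible norm, and $p'(x)\le1/(j+1)$ implies $x\in V_j$. If $\sum_jp'(x_j)\le1$, list the nonzero terms by nonincreasing $p'$-norm, padding with zeros if they are finitely many. This does not change $\FS(\bm x)$, and now $x_j\in V_j$ for all $j$. So $H$ has the patching property by Claim \ref{claim:patch}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
List all rational-valued submeasures on the sets $\{0,\ldots,m\}$, $m\in\omega$, each infinitely often. Place them on consecutive intervals, and let $\mathcal D$ be the associated generalized density ideal. Given any generalized density ideal with submeasures $\varphi_k$, round the values of $\varphi_k$ up to multiples of $2^{-k}$. This gives submeasures defining the same ideal, which can be copied onto distinct blocks of $\mathcal D$. Using the zero character on the other blocks, we get (i)$\iff$(ii).

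(i)$\implies$(iii). Only flatness is left to prove. We may assume that $\I=\Exh(\varphi)$ with $\varphi=\sup_k\varphi_k$, where the supports are successive intervals \cite[Proposition 2.1]{KL}. Apply Lemma \ref{lem:hump}, with $M$ the set of their left endpoints. If $(x_n)$ is lacunary and tends to $0$ in $H$, then
$$
p_\varphi\Big(\sum_{n\ge m}z_n\Big)=\sup_{n\ge m}p_\varphi(z_n)\le\sup_{n\ge m}p_\varphi(\bm ax_n)\to0.
$$
Hence $\sum_nx_n\in H$.

(iii)$\implies$(i). Let $\sigma$ witness flatness, take $p$ from Lemma \ref{lem:lsc}, and fix an exhaustion $(Q_k)$. We choose numbers $\eta_k\downarrow0$ and finite sets $R_k\subseteq H$, in the order $\eta_0,R_0,\eta_1,R_1,\ldots$ Writing $T_l:=(Q_{l+1}+R_{l+1})-(Q_l+R_l)$, we require:
\begin{enumerate}
\item[(a)] $p(d)\le p(d-e)+2^{-k}$ for all $d\in Q_{k+1}-Q_k$ and $e\in H\cap B(4\eta_k)$;
\item[(b)] $4\eta_k\le\sigma(s)$ for all sequences $s$ of length at most $k$ in $\bigcup_{l\le k-2}T_l$;
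\item[(c)] if $j\le k$, $v\in H$, and $p(v)\le2^{-j}$, then $|v-r|<\eta_k$ for some $r\in R_k$ with $p(r)\le2^{-j}$.
\end{enumerate}
Here (a) is possible by lower semicontinuity, and (c) by the total boundedness of $G$. Apply Proposition \ref{prop:construction} to the scale $O_k:=Q_k+B(\eta_k)$. We show that $\Ha(\I')\subseteq H$. This suffices, since either $\I'$ is a generalized density ideal, or it is improper and then $H=G$.

Let $y\in\Ha(\I')$. By Proposition \ref{prop:construction}(iii) and (c), there is $k_0$ such that for $k\ge k_0$ we can write
$$
y=d_k+r_k+e_k,\qquad d_k\in Q_k,\quad r_k\in R_k,\quad|e_k|<2\eta_k,\quad p(r_k)\to0.
$$
Then $x_k:=e_k-e_{k+1}=(d_{k+1}-d_k)+(r_{k+1}-r_k)$ belongs to $T_k\cap B(4\eta_k)$. By (a), $p(d_{k+1}-d_k)\le p(r_{k+1}-r_k)+2^{-k}$, so $p(x_k)\to0$. By (b), both $(x_{k_0+2n})_n$ and $(x_{k_0+2n+1})_n$ are $\sigma$-lacunary, so their sums lie in $H$. Hence $y=d_{k_0}+r_{k_0}+\sum_{k\ge k_0}x_k\in H$.
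\end{proof}

For $\bm t\in[0,1)^\omega$, define
$$
\xi(\bm t):=\sum_{n\in\omega}\frac{\lfloor(n+1)t_n\rfloor}{(n+1)!}\in\T.
$$
Since $\sum_{n\ge m}n/(n+1)!=1/m!$, we have $\|\xi(\bm t)\|\le1/m!$ if $t_n=0$ for all $n<m$. The same identity gives
\begin{equation}\label{eq:xi}
\|k!\,\xi(\bm t)-t_k\|\le\frac1{k+1}\qquad\text{for all }k\in\omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:test}]
As in \cite[Theorem 2.3]{Leo}, we first find $\bm a$ and points $u_n\in G$ with $\sum_n|u_n|<\infty$ such that, for every ideal $\I$,
\begin{equation}\label{eq:test}
\sum_{n\in A}u_n\in\Ha(\I)\quad\Longleftrightarrow\quad A\in\I.
\end{equation}
For $G=\T$ and $a_n=n!$, the points $u_n:=\xi(\frac12\one_{\{n\}})$ work by \eqref{eq:xi}.

In general, suppose that $a_m,u_m$ are given for $m<n$. Let $U$ be the set of $u\in B(2^{-n})$ with $\|a_mu\|<2^{-n}$ for all $m<n$. The characters with $\sup_{u\in U}\|\chi u\|\le1/4$ form an equicontinuous, hence finite, subset of $\widehat G$. By the pigeonhole principle, infinitely many characters satisfy $\|\chi u_m\|<2^{-n}$ for all $m<n$. So we can choose $a_n$ among the latter and $u_n\in U$ with $\|a_nu_n\|>1/4$. In the end $\sum_{m\ne n}\|a_nu_m\|\le(n+1)2^{-n}$ for all $n$, which gives \eqref{eq:test}.

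Now suppose that $H=\Ha(\I)$ is Polishable, with compatible norm $p$. Then $H$ is Borel, and so is $\I$ by \eqref{eq:test}. Let $A_0,A_1,\ldots\in\I$ be pairwise disjoint. By \eqref{eq:test} and Lemma \ref{lem:OP}, there are $n_j$ with $p(\sum_{n\in A_j\setminus n_j}u_n)\le2^{-j}$. For $A:=\bigcup_j(A_j\setminus n_j)$, completeness gives $\sum_{n\in A}u_n\in H$, so $A\in\I$. Thus $\I$ is a $P$-ideal. The converse was recalled in \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Write $\I=\Exh(\varphi)$. The implication (ii)$\implies$(iii) is trivial.

(i)$\implies$(ii). Suppose that $H=\Ha(\I)$, with the norm $p$ from \eqref{eq:norm}, is not locally compact. For each $i$, the ball $\{p\le2^{-i-1}\}$ is not totally bounded, so it contains an infinite $\eta_i$-separated set for some $\eta_i>0$. Taking differences along a subsequence which converges in $G$, we find $x\in H$ with $\eta_i\le p(x)\le2^{-i}$ and $|x|$ arbitrarily small.

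Partition $\omega$ into infinite sets $X_i$. Choose a sequence $(x_n)$ which is lacunary for the rule of Lemma \ref{lem:hump} and satisfies $\eta_i\le p(x_n)\le2^{-i}$ for $n\in X_i$. Then $\psi(A):=p_\varphi(\sum_{n\in A}z_n)$ is a lscsm, and
$$
\mathcal K:=\Exh(\psi)=\Big\{A:\sum_{n\in A}x_n\in H\Big\}
$$
is a continuous preimage of $H$. Moreover $p(x_n)-2^{1-n}\le\psi(\{n\})\le p(x_n)$, so $X_i\notin\mathcal K$ for all $i$. We distinguish two cases, as in Solecki's analysis of $F_\sigma$ $P$-ideals \cite{Sol}.

\textsc{Case 1}: for each $i$ there is $A_i\notin\mathcal K$ with $\psi(A_i)\le2^{-i}$. Choose pairwise disjoint finite sets $A_{i,j}\subseteq A_i$, for $(i,j)\in\omega^2$, with $\inf_j\psi(A_{i,j})>0$ for each $i$. Consider the continuous map $S\mapsto\bigcup_{(i,j)\in S}A_{i,j}$. If $S$ has an infinite vertical section, its image is not in $\mathcal K$. Otherwise, for each $m$, its image is contained modulo a finite set in $\bigcup_{i\ge m}A_i$, and hence it is in $\mathcal K$. So $\emptyset\otimes\Fin$ is a continuous preimage of $H$, and $H$ is $F_{\sigma\delta}$-complete.

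\textsc{Case 2}: there is $r>0$ such that $\psi(A)\le r$ implies $A\in\mathcal K$. The sets $F_n:=\{k:\|z_n(k)\|>r\}$ are finite and pairwise disjoint. Writing $F_A:=\bigcup_{n\in A}F_n$, we have
$$
\varphi(F_A)\le r\implies\psi(A)\le r\implies A\in\mathcal K\implies F_A\in\I.
$$
It follows that
$$
\mathcal K=\{A:F_A\in\I\}=\bigcup\nolimits_m\{A:\varphi(F_{A\setminus m})\le r\},
$$
which is $F_\sigma$. Since $X_i\notin\mathcal K$, there are finite sets $Y_i\subseteq X_i$ with $\psi(Y_i)>r$. Their union $Y$ is not in $\mathcal K$, and $\psi(\{n\})\to0$ along $Y$. Hence the restriction of $\mathcal K$ to $\{n\in Y:F_n\ne\emptyset\}$ is proper, tall, and $F_\sigma$. After reindexing it is a block ideal of $\I$, contrary to (i).

(iii)$\implies$(i). Let $\J$ be a tall $F_\sigma$ block ideal, given by sets $F_n$. Then $\J=\Exh(\psi)$, where $\psi(A):=\varphi(\bigcup_{n\in A}F_n)$. Identify $G$ with $\mathcal P(\omega)$. Let $a_k$ be the character $A\mapsto\frac12\one_A(n)$ if $k\in F_n$, and let $a_k:=0$ if $k$ lies in no $F_n$. Then $\Ha(\I)=\J$ is not $F_{\sigma\delta}$-complete, and its norm \eqref{eq:norm} is $|A|+\min\{1/2,\psi(A)\}$.

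Tallness gives $\psi(\{n\})\to0$, and properness gives $\lim_m\psi(\omega\setminus m)>0$. So for each small $\eps>0$ there are infinitely many disjoint finite sets $A$ with $\eps/2<\psi(A)<\eps$. They are $\eps/2$-separated, and all but finitely many have norm less than $2\eps$. Thus $\J$ is not locally compact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}]
Let $H\ne\T$ be locally compact in its Polish topology. We argue as at the end of the proof of \cite[Theorem 2.19]{Leo}. The identity component of $H$ is a proper connected subgroup of $\T$, hence trivial. By van Dantzig's theorem, $H$ has a compact open subgroup. This is a proper closed subgroup of $\T$, hence finite. So $H$ is discrete, and therefore countable. Now apply Theorem \ref{thm:dichotomy}.

It is immediate from the definition that block ideals of density-like ideals are density-like. By \cite[Proposition 2.3]{KL}, the only $F_\sigma$ density-like ideals are $\Fin$ and the copies of $\Fin\oplus\mathcal P(\omega)$, and these are not tall.
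\end{proof}

\section{Proofs of Results from Section \ref{sec:examples}}\label{sec:proofsex}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
If $v(z)<\infty$, then the quadratic variations of the tails of $z$ tend to $0$, since otherwise we could concatenate infinitely many chains with variations bounded away from $0$. So $z$ converges, and $J\subseteq C$.

(i) The functional $v$ is symmetric, subadditive, and lower semicontinuous. Hence $J$ is an $F_\sigma$ subgroup, and the norm $\|x\|+v((n!x)_n)$ is complete on it. By the previous observation, the eventually constant sequences are dense in $\{z:v(z)<\infty\}$ for the norm $\|z_0\|+v(z)$. This gives separability.

(ii) The norm $p(x):=\sup_n\|n!x\|$ on $C$ is complete and separable. For $U:=\{p\le1/4\}$ we have
$$
U_m=\{x\in C:\|j\,n!\,x\|\le1/4\text{ for all }j\le m,\ n\in\omega\}=\{p\le1/(4m)\}.
$$
So the topology is locally quasi-convex and UFSS. The Cauchy criterion shows that $C$ is $F_{\sigma\delta}$. For $\alpha\in\omega^\omega$, let $t_{2n}:=1/(\alpha(n)+2)$ and $t_{2n+1}:=0$. The map $\alpha\mapsto\xi(\bm t)$ is continuous, and by \eqref{eq:xi} we have $\xi(\bm t)\in C$ if and only if $\alpha(n)\to\infty$. Thus $C$ is $F_{\sigma\delta}$-complete.

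(iii) By Theorem \ref{thm:Fsigma}, it suffices to show that $H$ is not solid. For $m\ge1$ and $t\in[0,1)$, let $u(m,t):=\xi(t\one_{[m,\infty)})$. Then $\|u(m,t)\|\le1/m!$. Using this for $k<m$, and \eqref{eq:xi} for $k\ge m$, we get
\begin{equation}\label{eq:l2}
\sum_{k\in\omega}\big\|k!\,u(m,t)-t\one_{[m,\infty)}(k)\big\|^2\le\frac2m.
\end{equation}
Square summable sequences have finite quadratic variation, so $u(m,t)\in J$.

Let $\sigma$ be any rule on $H$. Choose $m_0<m_1<\cdots$ with $m_n\ge4^n$, growing so fast that the points
$$
x_n:=(-1)^nu\big(m_n,\tfrac1{n+2}\big)
$$
form a $\sigma$-lacunary sequence. By \eqref{eq:l2} and Minkowski's inequality, for each $A\subseteq\omega$ the sequence $(k!\sum_{n\in A}x_n)_k$ differs by a square summable sequence from
$$
w_A(k):=\sum_{n\in A,\ m_n\le k}\frac{(-1)^n}{n+2}.
$$
The remainders of the series $\sum_n(-1)^n/(n+2)$ are square summable, and repeating consecutive terms of a sequence does not change its quadratic variation. Hence $v(w_\omega)<\infty$, and $\sum_nx_n\in J\subseteq H$. If $A$ is the set of even numbers, the real sequence $w_A$ tends to infinity with increments tending to $0$, so it does not converge modulo $1$. Thus $\sum_{n\in A}x_n\notin C$, and $H$ is not solid.
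\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solidnot}]
Write the elements of $G\cong\T^\omega$ as arrays $f=(f_i:i\ge1)$ with rows $f_i\in\T^\omega$. For $g\in\T^\omega$, let $N(g)\le\infty$ be the number of $n$ with $g(n+1)\ne g(n)$. Define
$$
q_i(z):=\inf_{g\in\T^\omega}\Big(\|z-g\|_\infty+\frac{N(g)}i\Big),\qquad
p(f):=\sup_{i\ge1}\big(2^{-i}\|f_i\|_\infty+q_i(f_i)\big).
$$
Each $q_i$ is symmetric and subadditive. It is lower semicontinuous because $\|\cdot\|_\infty$ and $N$ are, and $\T^\omega$ is compact. So $p$ is a complete lower semicontinuous norm on $G$, it induces a finer topology, and $p\le2\|\cdot\|_\infty$. The $p$-closure of the finitely supported arrays is
$$
H:=\{f:\lim\nolimits_nf_i(n)=0\text{ for all }i,\text{ and }\lim\nolimits_iq_i(f_i)=0\}.
$$
Thus $H$ is Polishable. If $D$ is countable and dense in $H$, then $H=\bigcap_m\bigcup_{d\in D}\{f:p(f-d)\le2^{-m}\}$, so $H$ is $F_{\sigma\delta}$.

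\begin{claim}
$H$ is solid.
\end{claim}

\begin{proof}
Approximating by finitely supported arrays, as in Lemma \ref{lem:hump}, we get a rule with the following property. For each lacunary $(x_n)$ there are $t_0<t_1<\cdots$ and arrays $z_n$, supported in $W_n:=\{(i,m):t_n<\max\{i,m\}<t_{n+1}\}$, with $\sum_np(x_n-z_n)<\infty$. So it suffices to show that if $f:=\sum_nz_n\in H$ and $W:=\bigcup_{n\in A}W_n$, then $f\one_W\in H$.

Fix $i$ and $g\in\T^\omega$, and let $r:=\|f_i-g\|_\infty$. Let $g'$ be obtained from $g$ by replacing all values of norm at most $r$ by $0$. Then $N(g')\le N(g)$, $\|f_i-g'\|_\infty\le2r$, and $g'$ vanishes wherever $f_i$ does. Now $f$ vanishes at each point outside $W$ which is adjacent, in its row, to a point of $W$. So replacing $g'$ by $0$ outside the $i$th row of $W$ does not increase $N(g')$. This shows that $q_i((f\one_W)_i)\le2q_i(f_i)$, and the claim follows.
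\end{proof}

Suppose now that $H=\Ha(\Exh(\varphi))$. The norm $\tilde p(f):=|f|+p_\varphi(\bm af)$ induces the same topology on $H$ as $p$. Choose successively $\gamma>0$, an even $M\ge2$, and $i\ge1$ such that, on $H$,
$$
\tilde p\le5\gamma\implies p<\frac14,\qquad
p\le\frac2M\implies\tilde p\le\gamma,\qquad
p\le\frac2i\implies\tilde p\le\frac\gamma M.
$$
Let $s_n\in G$ have $i$th row $\frac1M\one_{[n,\infty)}$ and all other rows $0$. Then $s_0-s_n\in H$ and $p(s_0-s_n)\le2/i$. Since $s_n\to0$ in $G$, lower semicontinuity gives $p_\varphi(\bm as_0)\le\gamma/M$.

Put $L:=iM$ and $t_0:=0$. For $l<L$, choose recursively increasing integers $n_l$, and then $t_{l+1}>t_l$, such that $|s_{n_l}|\le\gamma/L$ and $p_\varphi(e_l)\le\gamma/L$, where
$$
e_l:=\one_{[0,t_l)}\|\bm as_{n_l}\|+\one_{[t_{l+1},\infty)}\|\bm a(s_{n_l}-s_0)\|.
$$
The arrays $y:=\sum_{l<L}s_{n_l}$ and $f:=\sum_{l<L}(-1)^ls_{n_l}$ are finitely supported. Since $f$ takes only the values $0$ and $1/M$, we have $\tilde p(f)\le\gamma$.

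For $l\le L$, the array $y-(-1)^lf$ is a combination of the $s_{n_m}$ with $m\ne l$, with coefficients in $\{0,2\}$. Hence, on $[t_l,t_{l+1})$, where $t_{L+1}:=\infty$, the sequence $\bm a(y-(-1)^lf)$ is within $2\sum_me_m$ of an integer multiple of $\bm as_0$. As $Ms_0=0$, we obtain
$$
\|\bm ay\|\le\|\bm af\|+M\|\bm as_0\|+2\sum\nolimits_me_m.
$$
Together with $|y|\le\gamma$, this gives $\tilde p(y)\le5\gamma$, so $p(y)<1/4$. However, the row $y_i$ takes the values $1/2$ and $0$ alternately at $2i$ points. Every $g$ with $\|y_i-g\|_\infty<1/4$ therefore has $N(g)\ge2i-1\ge i$. Hence $q_i(y_i)\ge1/4$, a contradiction.
\end{proof}

\section{Open Questions}\label{sec:open}

Theorem \ref{thm:dichotomy} settles the version of \cite[Question 6.4]{Leo} in which all compact metrizable abelian groups are allowed. It does not settle the original question for the circle. There the dichotomy holds if $\I$ has no tall $F_\sigma$ block ideal. By \cite[Corollary 3.4]{Leo}, it fails if $\I$ has a translation invariant $F_\sigma$ block ideal other than $\Fin$. Our condition is therefore also necessary for the circle exactly if the next question has a negative answer.

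\begin{question}
Is there a tall $F_\sigma$ $P$-ideal $\I$ such that all proper uncountable $\I$-characterized subgroups of $\T$ are $F_{\sigma\delta}$-complete?
\end{question}

Theorem \ref{thm:flat} adds flatness to the known necessary conditions for a subgroup to be characterized in the classical sense. Our construction does not produce a prescribed small ideal, which leads to the last question.

\begin{question}
Which flat $F_{\sigma\delta}$ Polishable subgroups of $\T$ are characterized by $\Fin$, and which by the ideal of sets of asymptotic density zero?
\end{question}

\begin{thebibliography}{99}

\bibitem{BSW} M. Beiglb\"ock, C. Steineder, and R. Winkler, \emph{Sequences and filters of characters characterizing subgroups of compact abelian groups}, Topology Appl. \textbf{153} (2006), 1682--1695.

\bibitem{Biro} A. B\'ir\'o, \emph{Characterizations of groups generated by Kronecker sets}, J. Th\'eor. Nombres Bordeaux \textbf{19} (2007), 567--582.

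\bibitem{BDS} A. B\'ir\'o, J.-M. Deshouillers, and V. T. S\'os, \emph{Good approximation and characterization of subgroups of $\mathbb R/\mathbb Z$}, Studia Sci. Math. Hungar. \textbf{38} (2001), 97--113.

\bibitem{BJ} H. Bohr and B. Jessen, \emph{One more proof of Kronecker's theorem}, J. London Math. Soc. \textbf{7} (1932), 274--275.

\bibitem{DK} D. Dikranjan and K. Kunen, \emph{Characterizing subgroups of compact abelian groups}, J. Pure Appl. Algebra \textbf{208} (2007), 285--291.

\bibitem{FS} I. Farah and S. Solecki, \emph{Borel subgroups of Polish groups}, Adv. Math. \textbf{199} (2006), 499--541.

\bibitem{FKLT} R. Filip\'ow, A. Kwela, P. Leonetti, and J. Tryba, \emph{Characterized subgroups on the unit circle}, arXiv:2607.12192 (2026).

\bibitem{Gab} S. S. Gabriyelyan, \emph{On $T$-sequences and characterized subgroups}, Topology Appl. \textbf{157} (2010), 2834--2843.

\bibitem{GKL} G. Godefroy, N. J. Kalton, and G. Lancien, \emph{Subspaces of $c_0(\mathbb N)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. \textbf{10} (2000), 798--820.

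\bibitem{HM} M. Hru\v s\'ak and D. Meza-Alc\'antara, \emph{Universal submeasures and ideals}, Questions Answers Gen. Topology \textbf{31} (2013), 65--69.

\bibitem{JZ} W. B. Johnson and B. Zheng, \emph{A characterization of subspaces and quotients of reflexive Banach spaces with unconditional bases}, Duke Math. J. \textbf{141} (2008), 505--518.

\bibitem{Kal} N. J. Kalton, \emph{Subseries convergence in topological groups and vector spaces}, Israel J. Math. \textbf{10} (1971), 402--412.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics, vol. 156, Springer, New York, 1995.

\bibitem{KL} A. Kwela and P. Leonetti, \emph{Density-like and generalized density ideals}, J. Symb. Log. \textbf{87} (2022), 228--251.

\bibitem{Leo} P. Leonetti, \emph{Complexity and Polishability of characterized subgroups on the unit circle}, arXiv:2608.23801 (2026).

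\bibitem{Sol} S. Solecki, \emph{Analytic ideals and their applications}, Ann. Pure Appl. Logic \textbf{99} (1999), 51--72.

\end{thebibliography}

\end{document}
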